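\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Containments and separators in $\pr3$]{Containment and separator results for arbitrary sets of points in $\pr 3$}
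\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Harbourne and Huneke predicts that $I^{(3r)}\subseteq M^{2r}I^r$ for the ideal $I$ of any finite set $X\subset\pr3$. It would follow if each form of degree $d$ in $I^{(3r)}$ lay in $\fb^r$, where $\fb$ is generated by the forms of $I$ of degree at most $d/r-2$. In characteristic $0$, with no hypothesis on $X$, we prove that such a form always lies in $(\sqrt{\fb})^r$, and that it lies in $\fb^r$ when the fractional part of $d/r$ is less than $1/2$. We deduce a sharp form of Chudnovsky's inequality for surfaces that must avoid a prescribed point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Overview}
Let $I\subset K[\pr N]$ be the ideal of a finite set $X$ of points, let $M$ be the ideal generated by the variables, and let $\alpha$ denote initial degree. Chudnovsky \cite{Ch} conjectured that
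\begin{equation}\label{chud}
\frac{\alpha(I^{(m)})}{m}\geq\frac{\alpha(I)+N-1}{N}\qquad\text{for all }m\geq1.
\end{equation}
Without the summand $N-1$, this follows from the containment $I^{(Nr)}\subseteq I^r$ of Ein-Lazarsfeld-Smith \cite{ELS} and Hochster-Huneke \cite{HoHu}. Harbourne and Huneke proposed that the extra summand also comes from a containment.

\begin{conj}[{\cite[Conjecture 2.1]{HaHu}}]\label{HH}
If $I\subset K[\pr N]$ is an ideal of fat points, then $I^{(Nr)}\subseteq M^{(N-1)r}I^r$ for all $r\geq1$.
\end{conj}

Bocci, Cooper and Harbourne \cite{BCH} tested this and related conjectures on special configurations. For general points it is due to Harbourne-Huneke in $\pr2$ and to Dumnicki \cite{Du} in $\pr3$, and Malara \cite{Ma} has completed the proof in all dimensions.

For arbitrary points there have been two recent advances. H\`a and Sivakumar \cite{HS} proved \eqref{chud} in characteristic $0$; see \cite{PS} for positive characteristic. Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} proved $I^{(Nr)}\subseteq M^rI^r$ in characteristic $0$, which settles Conjecture \ref{HH} for points in the plane. Thus $\pr3$ is the first open case.

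Conjecture \ref{HH} says considerably more than \eqref{chud}. Given a form $F\in I^{(Nr)}$ of degree $d$, inequality \eqref{chud} produces \emph{one} form of degree at most $d/r-N+1$ vanishing on $X$. The conjecture requires so many such forms that $F$ lies in the ideal they generate. In particular, their base locus must lie on $F=0$.

\subsection{Technical Overview}
From now on $K$ is algebraically closed of characteristic $0$, $R=K[x_0,\ldots,x_3]$, and $I\subset R$ is the radical ideal of a nonempty finite set $X\subset\pr3$. We write $(I_{\leq k})$ for the ideal generated by the forms in $I$ of degree at most $k$.

\begin{thm}\label{main}
Let $F\in I^{(3r)}$ be a nonzero form of degree $d$. Put $k=\lfloor d/r\rfloor-2$ and $\fb=(I_{\leq k})$.
\begin{itemize}
\item[(a)] We have $F\in(\sqrt{\fb})^r$.
\item[(b)] If $d/r-\lfloor d/r\rfloor<1/2$, then $F\in\fb^r$, and hence $F\in M^{2r}I^r$.
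\end{itemize}
\end{thm}

We do not prove all of Conjecture \ref{HH} for $N=3$. We treat only reduced points, and we have not been able to remove the radical in the degrees not covered by (b). What (a) does settle, for every $X$ and in every degree, is the prediction about base loci.

This has a numerical form. For $Q\notin X$, let $\alpha_Q(I^{(m)})$ be the least degree of a form in $I^{(m)}$ not vanishing at $Q$. Thus $\alpha_Q(I)$ is the separator degree of $Q$ in $X\cup\{Q\}$, the invariant behind the Cayley-Bacharach property \cite{KLR}. For the vertices of a cube, the numbers $\alpha_Q(I^{(m)})$ are studied in \cite{SW}.

\begin{thm}\label{sep}
For every $Q\in\pr3\setminus X$ and every $m\geq1$,
$$\frac{\alpha_Q(I^{(m)})}{m}\geq\frac{\alpha_Q(I)+2}{3}.$$
\end{thm}

For general $Q$ this is \eqref{chud}. For special $Q$, the number $\alpha_Q(I)$ can be nearly $3\alpha(I)$. The summand $2$ is best possible, while the containment of \cite{BHM} gives the summand $1$. We also obtain $I^{(3r)}\subseteq M^{\lceil 3r/2\rceil}I^r$ for all $r$ (Corollary \ref{threehalves}).

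As in \cite{ELS} and \cite{BHM}, we start from $F\in J^r$, where $J\subseteq I$ is the saturated multiplier ideal of $F^{1/r}$. The use of vanishing theorems in this problem goes back to Esnault-Viehweg \cite{EV}. After its divisorial part is removed, $J$ is generated in degrees at most $k+1$, which is one too many. The new work is in gaining that last degree.

Section \ref{prelim} recalls the tools. In Section \ref{obstr} we show that a troublesome generator produces local cohomology classes along the curves in the zero locus of $J$. Serre's construction, familiar from Reider's method \cite{Re}, turns one of these classes into an alternating pairing on $J$. In Section \ref{half} we pair a power of $F$ with its derivatives in characteristic $p$, and obtain a section of a line bundle on a curve with more zeros than its degree allows. Section \ref{base} reduces the question of base points to this case by rescaling. Section \ref{additional} deduces the theorems and discusses their limits.

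\section{Preliminaries}\label{prelim}

\subsection{Multiplier ideals}
Our reference is \cite[Chapter 9]{La}. On a smooth variety, a function $g$ lies in $\cJ(\prod\fa_i^{t_i})$ at a given point if and only if
\begin{equation}\label{val}
\ord_E g+k_E+1>\sum t_i\ord_E\fa_i
\end{equation}
for each prime divisor $E$ on a log resolution whose center contains that point. Here $k_E$ is the coefficient of $E$ in the relative canonical divisor. We use the following facts.
\begin{itemize}
\item Subadditivity \cite{DEL}: $f\in\cJ(f^{1/r})^r$.
\item The product formula: $\cJ((f(x)f(x'))^t)=\cJ(f^t)\otimes_K\cJ(f^t)$.
\item Skoda's theorem: if $\fd$ has three generators, then $\cJ(g^t\fd^3)=\fd\,\cJ(g^t\fd^2)$.
\item Nadel vanishing: for an effective ${\bf Q}$-divisor $D$ on $\pr3$, we have $H^i(\cJ(D)(l))=0$ when $i>0$ and $l>\deg D-4$.
\end{itemize}
Let $Z(D)\subset\pr3$ be the subscheme defined by $\cJ(D)$, and let $J(D)\subseteq R$ be its saturated ideal. If $\mult_PD\geq3$, then $P\in Z(D)$. If $\lfloor D\rfloor=0$, then $\dim Z(D)\leq1$.

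Suppose $D$ is log canonical at $P\in Z(D)$. Then, near $P$, the scheme $Z(D)$ is the reduced union of the log canonical centers. There is a unique minimal center through $P$, and it is normal at $P$ \cite[\S1]{Ka}.

\subsection{Residues}
We use the Cousin complex of $\cO=\cO_{\pr3}$ \cite[Chapter IV]{Ha}. It is an injective resolution whose $i$th term is the sum of the modules $H^i_x(\cO)$ over the points $x$ of codimension $i$. Taking sections of all twists gives a complex of graded $R$-modules
$$E^0\longrightarrow E^1\longrightarrow E^2\overset{\res}{\longrightarrow}E^3.$$
An element of $E^2$ has a component along each integral curve, and its residue has a component at each closed point. Almost all components are zero. Elements are always taken to be homogeneous.

An element $\rho\in E^3$ of degree $-l-4$ has a class $[\rho]\in H^3(\cO(-l-4))=R_l^*$. For a subscheme $Z$, the subcomplex killed by the ideal of $Z$ computes $\Ext^i(\cO_Z,\cO(-l-4))=H^{3-i}(\cO_Z(l))^*$. For $i=3$, the map to $R_l^*$ is dual to the restriction $R_l\to H^0(\cO_Z(l))$.

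Let $C_0$ be an integral curve. The elements $\psi\in E^2$ of degree $l$ killed by $I(C_0)$ are the rational sections of $\omega_{C_0}(l+4)$. Such a section is regular at a point exactly when it has no residue there. Suppose that $\psi\neq0$ has order at least $h$ at each of $n\geq0$ smooth points, where $h$ may be negative, and is regular elsewhere. Since $\omega_{C_0}$ embeds in a twist of $\cO_{C_0}$,
\begin{equation}\label{degree}
nh\leq l\deg C_0+O(1),
\end{equation}
with a constant depending only on $C_0$.

The next lemma reduces us to such sections. It holds in any characteristic.

\begin{lem}\label{thin}
Let $C_0$ be a component of a reduced curve $C$. Suppose finitely many $\psi_i\in E^2$ are killed by $I(C)^\ell$ and are not all zero along $C_0$. Then there is a form $W\in I^\ell$ of degree $O(\ell)$ such that the $W\psi_i$ are killed by $I(C_0)$ and are not all zero.
\end{lem}

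\begin{proof}
Fix a form $g$ vanishing on $X$ and on the other components of $C$, but not on $C_0$. Multiplication by $g^\ell$ kills the other components of the $\psi_i$ and is injective along $C_0$. Now multiply successively by generators of $I(C_0)$, for as long as this can be done without killing all the elements. The process stops in fewer than $\ell$ steps.
\end{proof}

\subsection{Reduction to characteristic $p$}\label{red}
We write $q$ for a power of $p$ and $\fa^{[q]}$ for a Frobenius power. We use the theorem of Hara-Yoshida \cite{HY} that multiplier ideals reduce to test ideals, with the description of test ideals in \cite{BMS}.

\begin{thm}\label{HY}
Let $\fa,\fa_1,\ldots,\fa_n$ be nonzero ideals in a polynomial ring over $K$, and let $t_i\geq0$ be rational. After reduction to a general fiber of characteristic $p\gg0$, the following holds for all large $q$. We have $\prod\fa_i^{\lceil t_iq\rceil}\subseteq\fa^{[q]}$ if and only if $\cJ(\prod\fa_i^{t_i})\subseteq\fa$ in characteristic $0$.
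\end{thm}

We will also reduce elements $\sigma\in E^2$ with $J\sigma=0$ and $I\res\sigma=0$, where $J\subseteq I$ defines a scheme of dimension at most one. These are sections of twists of the coherent sheaf $\mathcal{E}xt^2(\mathcal I/\cJ,\cO)$, and those without residues are the sections of its subsheaf $\mathcal{E}xt^2(\cO/\cJ,\cO)$. By generic flatness, they and their annihilators reduce along with the other data. We extend the residue field to its algebraic closure and keep the same notation.

Frobenius acts on the Cousin complex by maps $\sigma\mapsto\sigma^{[q]}$, which multiply degrees by $q$ and commute with $\res$. Since Frobenius is flat, $\operatorname{Ann}(\sigma^{[q]})=\operatorname{Ann}(\sigma)^{[q]}$.

In each application we first choose a small rational $\eps>0$, then $p$, and then $q$. Constants in $O(\eps)$ and $O(\eps q)$ depend on none of these choices. This applies in particular to the constant in Lemma \ref{thin}, which involves only the degrees of finitely many fixed forms. Both applications use the following observation.

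\begin{lem}\label{num}
Fix $\kappa>0$, $y_0<1$, and integers $n\geq0$ and $e\geq1$. For small $\eps$, no real number $y\leq y_0$ has both of these properties:
\begin{itemize}
\item[(i)] $n(y+\kappa-1)\leq(y-1)e+O(\eps)$;
\item[(ii)] if $n>0$, then $n(y+\kappa)\leq ye+O(\eps)$ and $0\leq ye+O(\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
If $n=0$, then (i) gives $(1-y_0)e\leq O(\eps)$, which is false. If $n>0$, then (i) gives $(1-y)(n-e)\geq n\kappa-O(\eps)>0$, so $n>e$. Now (ii) gives $n\kappa\leq -y(n-e)+O(\eps)\leq O(\eps)$, which is false.
\end{proof}

\section{The obstruction}\label{obstr}

Our results follow from the next two propositions. In both, $D$ is an effective ${\bf Q}$-divisor of degree $\delta$ on $\pr3$, and $k$ is an integer.

\begin{prop}\label{A}
Suppose that $X\subseteq Z(D)$, that $\delta-\mult_PD<k$ for all $P\in X$, and that $\delta<k+5/2$. Then $J(D)\subseteq(I_{\leq k})$.
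\end{prop}

\begin{prop}\label{B}
Suppose that $\mult_PD\geq3$ for all $P\in X$, and that $\delta<k+3$. Then $J(D)\subseteq\sqrt{(I_{\leq k})}$.
\end{prop}

In both cases $0\leq\delta-\mult_PD<k$ on $X$, so $k\geq1$. We first remove the divisorial part of $D$, as is done in \cite{BHM}.

\begin{lem}\label{div}
It suffices to prove each proposition when $\lfloor D\rfloor=0$.
\end{lem}

\begin{proof}
Let $B$ be a form defining $\lfloor D\rfloor$, of degree $e$, and let $D'=D-\lfloor D\rfloor$. Then $J(D)=B\,J(D')$.

Suppose $e\geq k$. For $P\in X$ we have $e-\mult_PB\leq\delta-\mult_PD<k$. So the partial derivatives of $B$ of order $e-k$ lie in $I_k$, and Euler's identity gives $B\in(I_{\leq k})$.

Suppose $e<k$, and let $X'$ consist of the points of $X$ where $B\neq0$. If $X'$ is empty, then $B\in(I_{\leq k})$. Otherwise $(D',X',k-e)$ satisfies the same hypotheses as $(D,X,k)$. The conclusion for this triple implies the one we want, since $B\cdot(I(X')_{\leq k-e})\subseteq(I_{\leq k})$.
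\end{proof}

For the rest of this section assume
$$\lfloor D\rfloor=0,\qquad X\subseteq Z(D),\qquad \delta<k+3,\qquad k\geq1,$$
and write $\cJ$, $J$ and $Z$ for $\cJ(D)$, $J(D)$ and $Z(D)$. Nadel vanishing gives $H^i(\cJ(l))=0$ for $i>0$ and $l\geq k-1$. Since $\dim Z\leq1$, we also have $H^3(\cJ(k-2))=H^3(\cO(k-2))=0$. Thus $\cJ$ is $(k+1)$-regular, and $J$ is generated in degrees at most $k+1$.

\begin{lem}\label{pot}
If $\rho\in E^3$ has degree $-k-3$, $I\rho=0$ and $[\rho]=0$, then $\rho=\res\sigma$ for some $\sigma\in E^2$ with $J\sigma=0$.
\end{lem}

\begin{proof}
The map $R_{k-1}\to H^0(\cO_Z(k-1))$ is onto, so its dual is injective. Hence $\rho$ has zero class in $\Ext^3(\cO_Z,\cO(-k-3))$.
\end{proof}

\begin{lem}\label{obs}
Suppose $J\not\subseteq(I_{\leq k})$. Then there are $\sigma_0,\ldots,\sigma_3\in E^2$ of degree $-k-3$, with $J\sigma_i=0$ and $I\res\sigma_i=0$, such that $s=\sum x_i\sigma_i$ is nonzero and has no residues.
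\end{lem}

\begin{proof}
There is a functional $\xi\in R_{k+1}^*$ that kills $R_1I_k$ but not $J_{k+1}$. Each $x_i\xi\in R_k^*$ kills $I_k$, so $x_i\xi=[\rho_i]$ with $I\rho_i=0$. By Lemma \ref{pot} there are elements $\sigma_{ij}=-\sigma_{ji}$, killed by $J$, with $\res\sigma_{ij}=x_i\rho_j-x_j\rho_i$. The elements
$$x_i\sigma_{jl}-x_j\sigma_{il}+x_l\sigma_{ij}$$
have no residues, so it is enough to show that one of them is nonzero.

Suppose they all vanish. The Koszul complex of $x_0,\ldots,x_3$ is exact on $(0:_{E^2}J)$ and on $(0:_{E^3}J)$, because each is a direct sum of modules on which some variable acts bijectively. Hence $\sigma_{ij}=x_i\tau_j-x_j\tau_i$ with $J\tau_i=0$, and then $\rho_i-\res\tau_i=x_i\zeta$ with $J\zeta=0$. It follows that $x_i(\xi-[\zeta])=0$ for all $i$, so $\xi=[\zeta]$. But $[\zeta]$ kills $J_{k+1}$.
\end{proof}

The element $s$ is a nonzero class in $\Ext^2(\cO_Z,\cO(-k-2))=\Ext^1(\cJ,\cO(-k-2))$. It therefore defines a torsion-free sheaf $\cE$ and an exact sequence
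$$0\longrightarrow\cO(-k-2)\overset{v}{\longrightarrow}\cE\overset{\pi}{\longrightarrow}\cJ\longrightarrow0.$$
Away from $Z$, the sheaf $\cE$ is locally free of rank two with determinant $\cO(-k-2)$. Since $Z$ has codimension at least two, the exterior product extends to a pairing $\cE\times\cE\to\cO(-k-2)$, normalized so that $v\wedge e=\pi(e)$. It descends to an alternating $\cO$-bilinear map
$$\{\ ,\ \}\colon\cJ\times\cJ\longrightarrow\cO_Z(-k-2).$$
Call $P\in X$ a \emph{unit point} if this map takes a unit value at $P$.

\begin{lem}\label{unit}
In the situation of Lemma \ref{obs}:
\begin{itemize}
\item[(a)] There is a unit point.
\item[(b)] At a unit point $P$, the ideal $\cJ_P$ is generated by a regular sequence $f_1,f_2$, and $s$ generates $\Ext^2(\cO_P/\cJ_P,\cO_P)\cong\cO_P/\cJ_P$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Serre duality, $s\neq0$ means that the connecting map $H^2(\cJ(k-2))\to H^3(\cO(-4))$ is onto. Hence $H^3(\cE(k-2))=0$. Also $H^1(\cE(k))=H^2(\cE(k-1))=0$. So $\cE$ is $(k+1)$-regular, and we can write $v=\sum x_iv_i$ with $v_i\in H^0(\cE(k+1))$.

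Any $G\in J_{k+1}$ lifts to some $\widetilde G\in H^0(\cE(k+1))$, and
$$G=v\wedge\widetilde G=\sum x_i\,(v_i\wedge\widetilde G).$$
The forms $v_i\wedge\widetilde G$ have degree $k$. If there were no unit point, they would vanish on $X$, and we would have $J\subseteq(I_{\leq k})$.

(b) If $e_1\wedge e_2$ is a unit, then $e_1,e_2$ is a basis of the torsion-free module $\cE_P$, by Cramer's rule. The extension is then the Koszul resolution of $\cJ_P=(\pi(e_1),\pi(e_2))$.
\end{proof}

\section{Degrees with small fractional part}\label{half}

We now prove Proposition \ref{A}. Assume that $\lfloor D\rfloor=0$ and, for a contradiction, that $J\not\subseteq(I_{\leq k})$. Take $\sigma_i$, $s$ and the pairing from Section \ref{obstr}. Write $D=t\operatorname{div}(F)$ for a form $F$, and put
$$\theta=\delta-k-2<\tfrac12,\qquad \mu=\min_{P\in X}\mult_PD,\qquad\kappa=2(\mu-2-\theta)>0.$$
Let $C$ be the reduced union of the curves in $Z$. Choose $x_0$ nonzero at every point of $X$ and on every component of $C$. Let $S=K[x_1,x_2,x_3]$ be the ring of the chart $x_0=1$, and let $f$, $\fj$ and $I_C$ be the dehomogenizations of $F$, $J$ and $I(C)$.

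Let $\fa\subset S$ be the common annihilator of the $\sigma_i$. It contains $\fj$, and its associated primes are components of $C$. The pairing gives a map
$$b\colon\fj\otimes_K\fj\longrightarrow S/\fa.$$
This is $S\otimes_KS$-linear, with the ideal $\fd$ of the diagonal $\Delta$ acting as zero on the target. It changes sign under the involution $\iota$ that exchanges the two factors. It is nonzero, because at a unit point $P$ we have $\fa_P\subseteq\operatorname{Ann}(s)_P=\cJ_P\neq\cO_P$.

We filter the source of $b$ by multiplier ideals. Let $\fc=\fd+I_C\otimes S$ be the ideal of $C\subset\Delta$, and put
$$\fk(\lambda,\eps)=\cJ\big((f\otimes f)^t\,\fd^\lambda\,\fc^\eps\big)\subseteq\fk(0,0)=\fj\otimes_K\fj.$$

\begin{lem}\label{jump}
For each rational $\eps>0$ there is a rational $\lambda\geq0$ such that $b(\fk(\lambda,0))\neq0$ and $b(\fk(\lambda,\eps))=0$.
\end{lem}

\begin{proof}
By Skoda's theorem $\fk(3,0)=\fd\,\fk(2,0)$, and $b$ kills this ideal. So there is a least $\lambda_0$ with $b(\fk(\lambda_0,0))=0$, and $0<\lambda_0\leq3$.

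We claim that $\fk(3,0)=\fd$ at a general point of $\Delta$, or of any surface in $\Delta$. At such a point there are local coordinates $u_1,u_2,u_3$ with $D=a\operatorname{div}(u_1)$ and $0\leq a<1$. Write $u_i'$ for the coordinates on the second factor. For small $\gamma>0$, the ideal $\fk(2,0)$ contains
$$\cJ\big((u_1u_1')^a(u_1-u_1')^{2\gamma}(u_2-u_2')^{1-\gamma}(u_3-u_3')^{1-\gamma}\big).$$
This is the unit ideal, since all the exponents are less than $1$ and $2a+2\gamma<2$. The claim follows.

Fix a log resolution of $f\otimes f$, $\fd$ and $\fc$, and take $\lambda<\lambda_0$ close to $\lambda_0$. Let $g\in\fk(\lambda,\eps)$ and put $g'=g-\iota g$. Then $g'\in\fk(\lambda,\eps)\cap\fd$ and $b(g')=2b(g)$. It suffices to show that $g'\in\fk(\lambda_0,0)$ at the generic point of each component $C_0$ of $C\subset\Delta$.

We check \eqref{val} for each divisor $E$ whose center contains $C_0$. If the center is not contained in $\Delta$, then $\ord_E\fd=0$ and $\lambda$ plays no role. If the center is $C_0$, then $\eps\ord_E\fc\geq(\lambda_0-\lambda)\ord_E\fd$ by the choice of $\lambda$. Otherwise the center is $\Delta$ or a surface in $\Delta$. There the inequality follows from the claim, because $g'\in\fd$ and $\lambda_0\leq3$.
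\end{proof}

Choose $\eps$ small and $\lambda$ as in the lemma, and reduce to characteristic $p$. Put $F_q=F^{\lceil tq\rceil}$, with dehomogenization $f_q$. By Theorem \ref{HY}, applied on each standard chart, $F_q$ lies in the saturated ideal $J^{[q]}$. So we may write
$$F_q=\sum_j A_jG_j^q$$
with forms $A_j$ and $G_j\in J$. Lift each $G_j$ to a section $\widetilde G_j$ of a twist of $\cE$. For $a\in\{0,\ldots,q-1\}^3$, let $\partial^{(a)}$ be the Hasse derivative in $x_1,x_2,x_3$. It commutes with multiplication by $q$th powers. Define the form
\begin{equation}\label{Phi}
\Phi_a=\sum_{j,l}A_j\,\partial^{(a)}(A_l)\,(\widetilde G_j\wedge\widetilde G_l)^q,
\end{equation}
of degree $2\deg F_q-|a|-(k+2)q$. Modulo $\cJ^{[q]}$, it is the value on $(F_q,\partial^{(a)}F_q)$ of the Frobenius pullback of our pairing.

\begin{lem}\label{choose}
For some $a$, the elements $\Phi_a\sigma_i^{[q]}$ are not all zero and are killed by $I(C)^{\lceil\eps q\rceil}$.
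\end{lem}

\begin{proof}
Write $S\otimes S=S[z_1,z_2,z_3]$, with $x+z$ as coordinates on the second factor, so that $\fd=(z_1,z_2,z_3)$. The Frobenius pullback of $b$ is a map
$$\fj^{[q]}\otimes\fj^{[q]}\longrightarrow(S/\fa^{[q]})[z]/(z_1^q,z_2^q,z_3^q)$$
with kernel $(\ker b)^{[q]}$. By Taylor's formula, it sends $f_q\otimes f_q$ to $\sum_a\Phi_az^a$.

Apply Theorem \ref{HY} to the two statements of Lemma \ref{jump}. We find that $\sum_a\Phi_az^a$ is killed by $\fd^{\lceil\lambda q\rceil}\fc^{\lceil\eps q\rceil}$, but not by some monomial $z^c\in\fd^{\lceil\lambda q\rceil}$. Any nonzero coefficient of $z^c\sum_a\Phi_az^a$ is a $\Phi_a$ with $\Phi_a\notin\fa^{[q]}$ and $I_C^{\lceil\eps q\rceil}\Phi_a\subseteq\fa^{[q]}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
Fix $a$ as in Lemma \ref{choose}, and put $y=2\theta-|a|/q\leq2\theta<1$. By Lemma \ref{thin} there are a component $C_0$ of $C$ and a multiple $\Psi$ of $\Phi_a$ such that the elements
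$$\psi_i=\Psi\sigma_i^{[q]}$$
are killed by $I(C_0)$, are not all zero, and have degree $(y-1)q+O(\eps q)$. Put
$$\psi=\Psi s^{[q]}=\sum x_i^q\psi_i.$$
This is also killed by $I(C_0)$. It has degree $yq+O(\eps q)$ and no residues.

The $\psi_i$ can have residues only at points $P\in X\cap C_0$. They have none at $P$ if $\Psi\in\fm_P^{[q]}$, since $\fm_P$ kills the residue of $\sigma_i$ there.

If $P$ is not a unit point, then every $\widetilde G_j\wedge\widetilde G_l$ vanishes at $P$. So $\Psi\in\fm_P^{[q]}$ by \eqref{Phi}.

Let $P$ be a unit point, with $\cJ_P=(f_1,f_2)$. The annihilator of $s^{[q]}$ at $P$ is $(f_1^q,f_2^q)$, and $f_1,f_2$ kill $\psi$. Therefore
\begin{equation}\label{colon}
\Psi\in(f_1^q,f_2^q):(f_1,f_2)=\big(f_1^q,\ f_2^q,\ (f_1f_2)^{q-1}\big).
\end{equation}
If $Z$ is singular at $P$, we may choose $f_2\in\fm_P^2$. Then $(f_1f_2)^{q-1}\in\fm_P^{3q-3}$, so $\fm_P\Psi\subseteq\fm_P^{[q]}$. Multiply $\Psi$ by one fixed form that vanishes on $X$ but not on $C_0$. After this the $\psi_i$ have no residues at such points.

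There remain the unit points $P\in C_0$ at which $Z$ is smooth. Let $n$ be their number. At such a point, extend $f_1,f_2$ to local parameters $f_1,f_2,w$. Since $F_q\in(f_1^q,f_2^q)$ has order at least $\mu q$, we can write $F_q=f_1^qB_1+f_2^qB_2$ with $B_1,B_2$ of order at least $(\mu-1)q$. Up to a unit,
$$\Phi_a\equiv B_1\partial^{(a)}B_2-B_2\partial^{(a)}B_1\pmod{(f_1^q,f_2^q)},$$
and the right side has order at least $(2\mu-2)q-|a|$.

By \eqref{colon}, in the completion we have $\Psi\equiv(f_1f_2)^{q-1}\gamma(w)$ modulo $(f_1^q,f_2^q)$. Comparing monomials in $f_1,f_2,w$ gives
$$\ord_P\psi=\ord\gamma\geq(2\mu-4)q-|a|=(y+\kappa)q.$$
Moreover, $w\sigma_i$ is killed by $\cJ_P$ and has no residue at $P$. By Lemma \ref{unit}(b) it is a multiple of $s$ at $P$. Thus $w^q\psi_i$ is a multiple of $\psi$. It follows that $\ord_P\psi_i\geq(y+\kappa-1)q$, and that $\psi\neq0$ if $n>0$.

Apply \eqref{degree} to a nonzero $\psi_i$ and divide by $q$. This gives property (i) of Lemma \ref{num}, with $e=\deg C_0$. If $n>0$, applying \eqref{degree} to the regular section $\psi$ gives property (ii). This contradicts that lemma, with $y_0=2\theta$.
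\end{proof}

\section{Base points}\label{base}

\begin{proof}[Proof of Proposition \ref{B}]
We may assume $\lfloor D\rfloor=0$. By the Nullstellensatz, it is enough to rule out a point $Q\notin Z(D)$ at which all of $I_k$ vanishes. Given such a point, choose coordinates so that $Q$ is defined by $x_1=x_2=x_3=0$ and $x_0$ is general.

Evaluation at $Q$ is a functional on $R_k$ that kills $I_k$. It therefore equals $[\rho]$ for some $\rho\in E^3$ of degree $-k-4$ with $I\rho=0$. Replace $X$ by the support of $\rho$. The hypotheses still hold, and $I_k$ still vanishes at $Q$.

Let $c\leq1$ be the largest of the log canonical thresholds of $D$ at the points of $X$, attained at $P_0$. Then $X\subseteq Z(cD)\subseteq Z(D)$, and $cD$ is log canonical at $P_0$. Put
$$\theta=c\delta-k-2<1,\qquad\mu=3c,\qquad\kappa=\mu-2-\theta=k-c(\delta-3)>0.$$
If $\theta<1/2$, then Proposition \ref{A} applies to $cD$. It gives $J(cD)\subseteq(I_{\leq k})$, which is impossible because $Q\notin Z(cD)$. So $\theta\geq1/2$, and
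\begin{equation}\label{small}
(1-c)\delta<1-\theta\leq\tfrac12.
\end{equation}
Since $\delta\geq3$, this also gives $\mu>2$.

From now on $J$ and $Z$ refer to $cD=t\operatorname{div}(F)$, and $C$ is the reduced union of the curves in $Z$. For $i=1,2,3$ we have $[x_i\rho]=0$. Lemma \ref{pot} gives elements $\sigma_i$ of degree $-k-3$ with
$$J\sigma_i=0,\qquad\res\sigma_i=x_i\rho.$$
As $P_0\neq Q$, some $\sigma_i$ has a nonzero residue at $P_0$. It is therefore nonzero along a component $C_0$ of $C$ through $P_0$. This curve is a log canonical center of $cD$, and $Z$ is reduced at its generic point. Let $e=\deg C_0$.

Call $P\in X\cap C_0$ \emph{simple} if $cD$ is log canonical at $P$ and $P$ is not itself a log canonical center. Near a simple point, $Z$ equals $C_0$ and is smooth. Let $n$ be the number of simple points.

We first bound $n$. The multiplicity $\nu$ of $cD$ along $C_0$ is at most $2$. Some partial derivative of $F$ of order $\nu/t$ is nonzero on $C_0$, so B\'ezout's theorem gives $n(\mu-\nu)\leq(c\delta-\nu)e$. Since $c\delta\geq\mu>2\geq\nu$, we get
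\begin{equation}\label{bez}
\frac ne\leq\frac{c\delta-2}{3c-2}\leq\delta.
\end{equation}
The last step is equivalent to $(1-c)\delta\leq1$, which holds by \eqref{small}.

Choose $\eps$ small, and then a rational $t'\in(t-\eps,t)$ close to $t$. In the chart $x_0=1$, with $f$ and $I_C$ as before, \eqref{val} gives three facts.
\begin{itemize}
\item $\cJ(f^{t'})$ is the unit ideal at $P_0$, so it does not vanish on $C_0$.
\item $\cJ(f^{t'}I_C^\eps)$ lies in $\cJ(f^t)$ at the generic points of $C$, so it kills the $\sigma_i$. Indeed, $I_C^\eps$ compensates for lowering $t$ at divisors centered on $C$, and surfaces impose no condition because $\lfloor cD\rfloor=0$.
\item $\cJ(f^{t'}\fm_P^\eps)\subseteq\fm_P$ for each $P\in X\cap C_0$ that is not simple.
\end{itemize}
Reduce to characteristic $p$. By Theorem \ref{HY}, the elements $F^{\lceil t'q\rceil}\sigma_i^{[q]}$ are killed by $I(C)^{\lceil\eps q\rceil}$ and are not all zero along $C_0$. Lemma \ref{thin} gives a form $\Psi\in F^{\lceil t'q\rceil}I^{\lceil\eps q\rceil}$ such that the $\psi_i=\Psi\sigma_i^{[q]}$ are killed by $I(C_0)$, are not all zero, and have degree $(\theta-1)q+O(\eps q)$. By the third fact, they have residues only at simple points.

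Since $Z$ is generically reduced along $C_0$, we have $\Psi\notin I(C_0)^{[q]}$ and $I(C_0)\Psi\subseteq I(C_0)^{[q]}$. At a simple point $P$, take parameters $f_1,f_2,w$ with $C_0$ defined by $f_1=f_2=0$. As in \eqref{colon}, we have $\Psi\equiv(f_1f_2)^{q-1}\gamma(w)$ modulo $(f_1^q,f_2^q)$. Since $\Psi$ has order at least $\mu q-O(\eps q)$,
$$\ord\gamma\geq(\mu-2)q-O(\eps q)=(\theta+\kappa)q-O(\eps q).$$
Each $\sigma_i$ has at most a simple pole at $P$. Hence
\begin{equation}\label{ordB}
\ord_P\psi_i\geq(\mu-3)q-O(\eps q)=(\theta+\kappa-1)q-O(\eps q).
\end{equation}

Suppose first that some $s=x_i\sigma_j-x_j\sigma_i$ is nonzero along $C_0$. It has no residues, so $\Psi s^{[q]}$ is a nonzero regular section of degree $\theta q+O(\eps q)$. Its order at each simple point is at least $(\theta+\kappa)q-O(\eps q)$. Applying \eqref{degree} to it and to a nonzero $\psi_i$ contradicts Lemma \ref{num}, with $y=y_0=\theta$.

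Otherwise $x_i^q\psi_j=x_j^q\psi_i$ for all $i$ and $j$. Thus $\psi_i=x_i^q\chi$ for a nonzero rational section $\chi$ of degree $(\theta-2)q+O(\eps q)$. Because $Q\notin C_0$, the forms $x_1,x_2,x_3$ have no common zero on $C_0$. So $\chi$ is regular away from the simple points and satisfies \eqref{ordB} at them. Applying \eqref{degree} and letting $\eps$ tend to $0$ gives $(2-\theta)e\leq3(1-c)n$. By \eqref{bez} and \eqref{small},
$$2-\theta\leq3(1-c)\delta<3(1-\theta).$$
This says that $\theta<1/2$, a contradiction.
\end{proof}

\section{The theorems and additional results}\label{additional}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D=\frac1r\operatorname{div}(F)$. The multiplier ideal $\cJ(F^{1/r})\subseteq R$ on affine $4$-space is homogeneous, with associated sheaf $\cJ(D)$. It therefore lies in $J(D)$, and subadditivity gives $F\in J(D)^r$.

We have $\mult_PD\geq3$ on $X$ and $\deg D<k+3$. So (a) follows from Proposition \ref{B}. In case (b) we have $\deg D<k+5/2$, and Proposition \ref{A} gives $F\in\fb^r$. The ideal $\fb^r\subseteq I^r$ is generated in degrees at most $rk\leq d-2r$, so $F\in M^{2r}I^r$.
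\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Let $F\in I^{(m)}$ have degree $d$, with $F(Q)\neq0$. Apply Proposition \ref{B} to $D=\frac3m\operatorname{div}(F)$ and $k=\lfloor3d/m\rfloor-2$. Since $Q\notin Z(D)$, some form of $I$ of degree at most $k$ is nonzero at $Q$. Thus $\alpha_Q(I)+2\leq3d/m$.
\end{proof}

\begin{cor}\label{threehalves}
For every finite set $X\subset\pr3$ and every $r\geq1$, we have $I^{(3r)}\subseteq M^{\lceil3r/2\rceil}I^r$. If all the ideals $(I_{\leq k})$ are radical, then $I^{(3r)}\subseteq M^{2r}I^r$.
\end{cor}

\begin{proof}
Let $F\in I^{(3r)}$ be nonzero of degree $ar+j$, with $0\leq j<r$. If $j<r/2$, use Theorem \ref{main}(b). Otherwise apply Proposition \ref{A} to $\frac1r\operatorname{div}(F)$ with $k=a-1$. This gives $F\in(I_{\leq a-1})^r$, so $F\in M^{r+j}I^r$. The second statement follows from Theorem \ref{main}(a) by the same degree count as in (b).
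\end{proof}

\begin{rem}
Theorem \ref{sep} is sharp for every value of $\alpha_Q(I)$. Let $X$ be the star configuration of triple intersections of $n\geq3$ general planes, and let $Q$ lie on none of the planes. Then $\alpha_Q(I)=n-2$, while the product of the planes lies in $I^{(3)}$ and has degree $n$.

To see how far $\alpha_Q$ can be from $\alpha$, let $X\cup\{Q\}$ be a reduced complete intersection of three surfaces of degree $n\geq2$. Then $\alpha(I)\leq n$, while $\alpha_Q(I)=3n-3$ by the Cayley-Bacharach theorem.
\end{rem}

\begin{rem}
The threshold $1/2$ arises because $\Phi_a$ is quadratic in $F_q$, so that we know only $y\leq2\theta$. Section \ref{base} gets around this by using that $Q$ does not lie on $C_0$. That argument gives no control of the scheme structure of the base locus at points on the curves of $Z(D)$. Conjecture \ref{HH} for reduced points in $\pr3$ would follow if Proposition \ref{A} held with $k+3$ in place of $k+5/2$.
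\end{rem}

\end{document}
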